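\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{green}{Theorem (Green) \cite{Green}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Which differential operators give lower bounds on $L^p$ quasi-norms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green \cite{Green} proved that $Du\geq1$ forces a uniform lower bound on $\|u\|_{L^p}$, $0<p<1$, when $D$ is the Laplacian or the heat operator, and asked whether such a bound holds for every linear operator. We determine exactly when it holds for real constant coefficient operators that are homogeneous, or of principal type, or of second order, or in two variables. It holds for every product of elliptic and heat operators acting on arbitrary subspaces. It fails, for every $p<1$, for the wave operator in two or more spatial dimensions, for the Klein--Gordon and Airy operators, and even for some hypoelliptic operators. For the Laplacian and heat operators we also find the sharp replacement for $|u|^p$, which is logarithmic, and show that the bound fails at $p=0$.
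\end{abstract}

\section{Introduction}
\subsection{Background}
A function with a large derivative cannot be small on most of its domain. The uniform sublevel set problem asks for which differential operators $D$ this principle takes the form
$$Du\geq1\text{ on }\Omega\quad\Longrightarrow\quad|\{x\in\Omega:|u(x)|\leq\eps\}|\leq C\eps^\delta,$$
with $C,\delta>0$ independent of $u$. Carbery, Christ and Wright \cite{CCW} proved such estimates on the cube for all monomial derivatives, and showed that none holds for the Laplacian in two or more variables. For recent estimates under assumptions on the whole Hessian, see Chen and Yang \cite{CY}.

Steinerberger \cite{Stei} showed that a function with $\Delta u\geq1$ which is small on most of a ball has to be very large somewhere else. This suggests measuring the size of $u$ by an integral. Integration against a test function bounds $\|u\|_{L^1}$ from below for any linear $D$ with smooth coefficients, so the interesting exponents are $p<1$.

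Throughout, $\Omega$ is a non-empty bounded open set, $u$ is smooth and real-valued, and $D=P(\partial)$, where $P$ is a non-constant real polynomial. We say that $D$ \emph{has the $L^p$ lower bound} if for every $\Omega$ there is $c>0$ such that
$$Du\geq1\text{ on }\Omega\quad\Longrightarrow\quad\|u\|_{L^p(\Omega)}\geq c.$$

\begin{green}
The Laplacian and the heat operator $H=\Delta_x-\partial_t$ have the $L^p$ lower bound for every $p\in(0,1)$.
\end{green}

Green deduced the same for homogeneous second order operators on $\R^2$. His proof depends on mean value inequalities with positive kernels, which most operators lack. He raised the following problems \cite[Section 4]{Green}, pointing to the wave operator as a test case for the first.

\textbf{Question 1.} Does every linear differential operator have the $L^p$ lower bound for some $p<1$?

\textbf{Question 2.} Does the theorem extend to $p=0$, that is, to the geometric mean $\exp\big(|\Omega|^{-1}\int_\Omega\log|u|\big)$?

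\subsection{Main results}
Both questions have negative answers, and our aim is to find where the boundary lies in each. An operator \emph{acts along} a subspace $V\subseteq\R^n$ if it is a polynomial in derivatives in directions from $V$. It is \emph{elliptic} or \emph{hypoelliptic along $V$} if in addition it has that property as an operator on $V$, and it is \emph{ordinary} if it acts along a line. We call a non-constant operator \emph{regular} if it is hypoelliptic along some $V$ and has a fundamental solution in $L^q_{\rm loc}(V)$ for some $q>1$. Elliptic operators of any order and heat operators, along any subspace, are regular.

\begin{thm}\label{product}
Let $D$ be a product of regular operators, let $0<p\leq1$, and let $K\subseteq\Omega$ be compact. There is a constant $C$ such that whenever $Du\geq0$ on $\Omega$,
$$\|Du\|_{L^p(K)}\leq C\|u\|_{L^p(\Omega)}.$$
In particular, $D$ has the $L^p$ lower bound. If the subspaces associated to the factors span $\R^n$, the left hand side can be replaced by $\|Du\|_{L^1(K)}$.
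\end{thm}

This contains Green's theorem. It also covers $\Delta^2$, which has no maximum principle, and $(\partial_1^2+\partial_2^2)(\partial_2^2+\partial_3^2)$, which is not hypoelliptic. Our main result is that in four large classes there are no other examples. Recall that $D$ is of \emph{principal type} if the gradient of the top degree part of $P$ does not vanish on $\R^n\setminus\{0\}$.

\begin{thm}\label{class}
Suppose that $D$ is (a) homogeneous, (b) of principal type, (c) of second order, or (d) an operator on $\R^2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $D$ has the $L^p$ lower bound for some $p\in(0,1)$;
\item[(ii)] $D$ has the $L^p$ lower bound for every $p\in(0,1)$;
\item[(iii)] $D$ is a product of regular operators;
\item[(iv)] in the respective cases,
\begin{enumerate}
\item[(a)] $D$ is a product of operators each elliptic along some subspace;
\item[(b)] $D$ is a product of first order operators and elliptic operators;
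\item[(c)] the quadratic part of $P$ is semidefinite, or $D$ is a product of two first order operators;
\item[(d)] $D$ is a product of ordinary operators and hypoelliptic operators.
\end{enumerate}
\end{enumerate}
All factors here have real coefficients. If the conditions fail in case (a), then for every $\Omega$ and $p\in(0,1)$ there are $u$ with $Du\equiv1$ and $\|u\|_{L^p(\Omega)}$ arbitrarily small.
\end{thm}

The simplest counterexample is explicit. Let $h\geq0$ be smooth and $1$-periodic with mean $1$, let $G'=1-h$, and set
\begin{equation}\label{wave}
u=\frac{t+x}{4\lambda}\,G(\lambda(t-x))-\frac{y^2}{2}\,h(\lambda(t-x)).
\end{equation}
Then $(\partial_t^2-\partial_x^2-\partial_y^2)u=G'+h=1$. If $h$ is a narrow spike and $\lambda$ is large, $u$ is small in $L^p(\Omega)$. Lower order terms matter too: $\partial_t^2-\partial_x^2$ has the bound and $\partial_t^2-\partial_x^2+1$ does not. The Airy operator $\partial_t+\partial_x^3$ has no travelling spikes as in (\ref{wave}), and its failure comes from a Kakeya construction.

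Next we give the sharp form of Green's theorem.

\begin{thm}\label{gauge}
Let $D=\Delta$ on $\R^n$ with $n\geq2$ and put $N=n$, or let $D=H$ on $\R^{n+1}$ with $n\geq1$ and put $N=n+2$. Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, vanish exactly at $0$, and satisfy $\Phi(2t)/\Phi(t)\to1$ as $t\to\infty$. Then for every $\Omega$,
$$\inf_{Du\geq1\text{ on }\Omega}\int_\Omega\Phi(|u|)>0\quad\Longleftrightarrow\quad\sum_{k\geq1}\Phi(2^k)^{-1/(N-1)}<\infty.$$
In particular, $\int_\Omega\log^a(1+|u|)$, $a>0$, has a positive lower bound exactly when $a>N-1$, and the geometric mean of $|u|$ can be arbitrarily small.
\end{thm}

The series condition is familiar from the work of Domar \cite{Domar} and Rippon \cite{Rippon} on local boundedness of subharmonic functions, and we prove its sufficiency by Domar's method. Our contribution to Theorem \ref{gauge} is mainly the converse.

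Theorem \ref{class} suggests that, for arbitrary $P$, the bound should hold precisely when each irreducible factor is hypoelliptic along a subspace. This is false.

\begin{thm}\label{hypo}
The operator $(\partial_t^2-\Delta_x)^2+\partial_t^3$ on $\R^n=\R^{n-1}\times\R$, $n\geq3$, is hypoelliptic. It has the $L^p$ lower bound for every $p\in(0,1)$ if $n\leq13$, and for no $p\in(0,1)$ if $n\geq15$.
\end{thm}

Thus the integrability in the definition of a regular operator cannot be dropped. We shall see that, in fact, no condition on the individual irreducible factors characterises the bound for all $P$. We do not obtain a classification outside the cases (a)--(d).

Section \ref{proofs} proves Theorems \ref{product} and \ref{class}. Section \ref{further} proves Theorems \ref{gauge} and \ref{hypo}, with one kernel estimate left to the appendix, and Section \ref{ques} lists what remains open.

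\section{Proofs of the main results}\label{proofs}
For $p<1$, an integral average of translates of $u$ is not controlled by $\|u\|_p$, but a sum of translates is:
$$\Big\|\sum c_ju(\cdot-x_j)\Big\|_p^p\leq\sum|c_j|^p\,\|u\|_p^p.$$
We shall prove Theorem \ref{product} by constructing mean value formulae of this discrete kind. They can be convolved with each other, which is why products can be handled. For the converse we need two constructions, one for straight and one for curved branches of the zero set of the symbol.

\subsection{Regular operators}\label{regular}
Write $\widetilde Q(\zeta)=Q(i\zeta)$. For non-constant $Q$ on $\R^d$, each of the following is equivalent to the hypoellipticity of $Q(\partial)$ \cite[Section 11.1]{Hor}:
\begin{itemize}
\item $|\im\zeta|\to\infty$ as $\zeta\to\infty$ in the complex zero set of $\widetilde Q$;
\item for some $\rho>0$, $|\partial^\gamma\widetilde Q(\xi)|\leq C|\xi|^{-\rho|\gamma|}|\widetilde Q(\xi)|$ for all $\gamma$ and all large real $\xi$.
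\end{itemize}
In this case let $E_0$ be the inverse Fourier transform of $(1-\chi)/\widetilde Q$, where $\chi\in C_c^\infty$ is radial and equals $1$ on a large ball. Then $Q(\partial)E_0=\delta_0-\check\chi$, so each fundamental solution $E$ differs from $E_0$ by a smooth function. The second condition shows that $x^\gamma\partial^\beta E_0$ is bounded once $|\gamma|$ is large in terms of $\beta$. Hence $E_0$ agrees with a Schwartz function outside any neighbourhood of $0$, and
\begin{equation}\label{poly}
|\partial^\beta E(x)|\leq C_\beta|x|^{-A_\beta},\qquad0<|x|\leq1.
\end{equation}

When $d=2$ and $\deg Q=m$, a linear change of variables gives
\begin{equation}\label{puiseux}
\widetilde Q(s,t)=c\prod_{j=1}^m(t-z_j(s)),
\end{equation}
where for large $|s|$ the $z_j$ are convergent Puiseux series with exponents at most $1$. Their derivatives are bounded, so $z_j(s)=z_j(\re s)+O(1)$ when $\im s$ is bounded. For real $Q$ the zero set is also invariant under $\zeta\mapsto-\bar\zeta$. Therefore $Q(\partial)$ is hypoelliptic if and only if $|\im z_j(s)|\to\infty$ as $s\to+\infty$ for every $j$.

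\begin{prop}\label{examples}
The following real operators are regular: those elliptic along a subspace; those of the form $\Delta_x+b\cdot\nabla_x+\beta\partial_t+c$, where $x$ and $t$ are some of the coordinates; and hypoelliptic operators on $\R^2$.
\end{prop}

Local integrability of fundamental solutions was studied by H\"ormander \cite{Hor99}. We include a proof of the statements we need.

\begin{proof}
In the first two cases there are weights $a_i>0$ on the relevant variables such that every monomial of $Q$ has weighted degree at most $1$, and $|\widetilde Q(\xi)|\geq c\sum|\xi_i|^{1/a_i}$ for large $\xi$. By rescaling, the smooth piece of $E_0$ with frequencies $\sum|\xi_i|^{1/a_i}\approx2^j$ has $L^q$ norm $O(2^{-j+j(1-1/q)\sum a_i})$. This is summable for $q$ near $1$.

In the last case we show $E_0\in L^2$. We have $m\geq2$, since a real first order operator on $\R^2$ is not hypoelliptic. In (\ref{puiseux}), $|\im z_j(s)|\geq s^\rho$ for some $\rho>0$ and all large $s$. Given real $t$, let $z_j$ be a root nearest to $t$, so that $|t-z_i|\geq\max(|t-z_j|,|z_i-z_j|/2)\geq1$ for all $i$. We claim that
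$$\prod_{i\neq j}|t-z_i|\geq cs^{1/2}.$$
If the coefficient of $s$ in $z_j$ is not real, every factor is at least $cs$. Otherwise $z_j$ has an exponent in $(0,1)$; let $a/b$, in lowest terms, be the largest. Continuation around infinity gives $b-1$ other roots at distance at least $cs^{a/b}$ from $z_j$, and $(b-1)a/b\geq1/2$. This proves the claim. Consequently
$$\int_\R|\widetilde Q(s,t)|^{-2}\,dt\leq\frac Cs\sum_j\int_\R|t-z_j(s)|^{-2}\,dt\leq Cs^{-1-\rho}.$$
Negative $s$ is handled by symmetry, and $|\widetilde Q|\approx|t|^m$ for bounded $s$ and large $|t|$. Plancherel's theorem completes the proof.
\end{proof}

\subsection{Discrete mean value formulae and the proof of Theorem \ref{product}}
Discrete measures annihilating holomorphic functions go back to J.~Wolff \cite{JWolff}, and series with $p$-summable coefficients are a standard substitute for integrals in quasi-Banach spaces; see Kalton \cite{Kalton}. We need the following quantitative version. Here $B_r$ is the ball of radius $r$ about $0$.

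\begin{prop}\label{discrete}
Let $Q(\partial)$ be regular along $V=\R^d$. Let $\psi\in C_c^\infty(B_1)$, $\psi_r=r^{-d}\psi(\cdot/r)$ and $p,\eps\in(0,1]$. There are $C,A$ such that for each $r\in(0,1]$ there is $\varphi\in L^1(V)$, supported in $\overline{B_{2r}}$, with
$$\|\varphi-\psi_r\|_1\leq\eps,\qquad Q(\partial)\varphi=\sum_jc_j\delta_{x_j},\qquad\sum_j|c_j|^p\leq Cr^{-A}.$$
\end{prop}

\begin{proof}
Let $\chi_0\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put $F_\rho=\chi_0(\cdot/\rho)E$ for $\rho\leq1$. Then $Q(\partial)F_\rho=\delta_0-R_\rho$ with $R_\rho\in C_c^\infty(B_\rho)$. By H\"older's inequality and (\ref{poly}) there are $a,b>0$ with
$$\|F_\rho\|_1\leq C\rho^a,\qquad\|R_\rho\|_{C^2}\leq C\rho^{-b}.$$
Let $\rho_0\leq r/2$ be chosen below, and set $\rho_k=2^{-k}\rho_0$ and $h_k=\rho_k^{b+1}$. Starting from $g_0=Q(\partial)\psi_r$, define
$$\mu_k=h_k^d\sum_{z\in h_k\mathbb Z^d}g_k(z)\delta_z,\qquad g_{k+1}=R_{\rho_k}*(g_k-\mu_k).$$
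Then
\begin{equation}\label{telescope}
Q(\partial)\big(F_{\rho_k}*(g_k-\mu_k)\big)=g_k-\mu_k-g_{k+1},
\end{equation}
and all supports lie in $B_{2r}$ because $\sum\rho_k\leq r$.

For $|\beta|\leq1$, the number $\partial^\beta g_{k+1}(x)$ is the error in a Riemann sum of mesh $h_k$ for $y\mapsto\partial^\beta R_{\rho_k}(x-y)g_k(y)$. Hence
$$\|g_{k+1}\|_{C^1}\leq Ch_k\|R_{\rho_k}\|_{C^2}\|g_k\|_{C^1}\leq C_1\rho_k\|g_k\|_{C^1}.$$
If $C_1\rho_0\leq1$, this gives $\|g_k\|_{C^1}\leq C2^{-k(k-1)/2}r^{-B}$, where $B=d+\deg Q+1$. Put
$$\varphi=\psi_r-\sum_{k\geq0}F_{\rho_k}*(g_k-\mu_k).$$
The total variation of $g_k-\mu_k$ is at most $C\|g_k\|_\infty$. So $\|\varphi-\psi_r\|_1\leq C\rho_0^ar^{-B}\leq\eps$ if we take $\rho_0=cr^{1+B/a}$ with $c$ small. Summing (\ref{telescope}) gives $Q(\partial)\varphi=\sum\mu_k$. Finally, $\mu_k$ has $O(h_k^{-d})$ atoms, each of size at most $\|g_k\|_\infty$, so
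$$\sum|c_j|^p\leq C\rho_0^{-d(b+1)}r^{-Bp}\sum_{k\geq0}2^{kd(b+1)-pk(k-1)/2}\leq Cr^{-A}.\qedhere$$
\end{proof}

The kernel $\varphi$ need not be positive. It is close to a positive kernel, and the error can be absorbed.

\begin{proof}[Proof of Theorem \ref{product}]
Let $D=Q_1(\partial)\cdots Q_k(\partial)$, with $Q_i(\partial)$ regular along $V_i$, and let $f=Du\geq0$. Suppose first that the $V_i$ span $\R^n$. On each $V_i$ fix a non-negative $\psi^i\in C_c^\infty(B_1)$ of integral $1$ with $\psi^i(0)>0$, and let $\varphi^i$ be given by Proposition \ref{discrete}. Regard these as measures on $\R^n$, and set
$$\Psi=\psi^1_r*\dots*\psi^k_r,\qquad\varphi=\varphi^1*\dots*\varphi^k.$$
Both are supported in $\overline{B_{2kr}}$, and $\Psi-\varphi$ has total variation at most $2^k\eps$. Since $\ell^p$ is a convolution algebra, $D\varphi=\sum c_j\delta_{x_j}$ with $|x_j|\leq2kr$ and $\sum|c_j|^p\leq C_\eps r^{-A}$. The addition map $V_1\times\dots\times V_k\to\R^n$ is onto, so $\Psi$ has density at least $cr^{-n}$ on $B_{2\kappa r}$ for some fixed $\kappa\in(0,1)$. Constants without a subscript $\eps$ are independent of $\eps$.

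Consider a ball with closure in $\Omega$, which we may take to be $B_{2R}$ with $R\leq1$. Suppose $B(x,(2k+1)r)\subseteq B_{2R}$. At every $y\in B(x,\kappa r)$,
$$cr^{-n}\int_{B(x,\kappa r)}f\leq\Psi*f(y)=\sum_jc_ju(y-x_j)+(\Psi-\varphi)*f(y).$$
Raise this to the power $p$ and average in $y$, using H\"older's inequality on the last term. For some $A'$ we obtain
$$r^{-n}\int_{B(x,\kappa r)}f\leq C_\eps r^{-A'}\|u\|_{L^p(B_{2R})}+C\eps r^{-n}\int_{B(x,(2k+1)r)}f.$$
Write $M(s)=\int_{B_s}f$. Given $R\leq s<t\leq2R$, take $r=(t-s)/(2k+2)$ and integrate over $x\in B_{s+\kappa r}$. With $\eps$ fixed small enough, the result is
$$M(s)\leq C(t-s)^{-A'}\|u\|_{L^p(B_{2R})}+\tfrac12M(t).$$
Iterate along the radii $(2-\tau^i)R$, $i\geq0$, where $\tau<1$ and $\tau^{A'}>1/2$. As $M(2R)<\infty$, we get
\begin{equation}\label{local}
\int_{B_R}f\leq C\|u\|_{L^p(B_{2R})}.
\end{equation}
Covering $K$ by finitely many balls proves the theorem in this case.

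In general, let $V=\sum V_i$ and consider a small cylinder $B_{2R}\times B'\subseteq V\times V^\perp$ with closure in $\Omega$. On each slice parallel to $V$, (\ref{local}) and H\"older's inequality give $\int_{B_R}f^p\leq C\int_{B_{2R}}|u|^p$. Integrate over $B'$ and cover $K$ by translates of such cylinders.
\end{proof}

\subsection{Counterexamples from plane waves}
For $\xi\in\R^n\setminus\{0\}$ write
$$P(s\xi+\zeta)=\sum_{j=0}^ds^jP_j(\zeta),\qquad P_d\not\equiv0,$$
and denote the leading coefficient $P_d$ by $P_\xi$. We say that $P$ is \emph{invariant in the direction $\xi$} if $d=0$; equivalently, $P(\partial)$ acts along $\xi^\perp$. The next construction generalises (\ref{wave}). It combines geometric optics with the classical use of narrow spikes in $L^p$, $p<1$, as in Peetre \cite{Peetre}.

\begin{prop}\label{plane}
Suppose $P_\xi$ does not divide $P$. Then $D$ has the $L^p$ lower bound for no $p\in(0,1)$. If $P$ is homogeneous, then on every $\Omega$ there are solutions of $Du\equiv1$ with $\|u\|_{L^p(\Omega)}$ arbitrarily small.
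\end{prop}

\begin{proof}
Some irreducible complex polynomial $G$ has multiplicity $l\geq0$ in $P$ and greater multiplicity in $P_\xi$. Take a generic zero $\zeta_0$ of $G$, and $\eta$ with $\eta\cdot\nabla G(\zeta_0)\neq0$. The function
$$a(x)=\partial_t^le^{x\cdot(\zeta_0+t\eta)}\big|_{t=0}$$
satisfies $P_\xi(\partial)a=0$ and $Da=ce^{x\cdot\zeta_0}$ with $c\neq0$. So $a_0=\re(3a/c)$ satisfies $P_\xi(\partial)a_0=0$, and $Da_0\geq2$ on a ball $\Omega$ about $0$. A non-zero constant coefficient operator maps $C^\infty(\R^n)$ onto itself \cite[Section 10.6]{Hor}, so we can find real smooth $a_1,\dots,a_d$ with
\begin{equation}\label{transport}
P_d(\partial)a_k=-\sum_{i=1}^kP_{d-i}(\partial)a_{k-i}.
\end{equation}
Let $h\geq0$ be smooth and $1$-periodic with mean $1$. Define periodic functions $g_k$, $k\in\mathbb Z$, of mean zero by $g_0=h-1$ and $g_k'=g_{k-1}$. Set
$$u_\lambda=a_0+\sum_{k=0}^d\lambda^{-k}a_k\,g_k(\lambda\xi\cdot x)=a_0\,h(\lambda\xi\cdot x)+O(\lambda^{-1}).$$
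Leibniz's rule gives
$$Du_\lambda=Da_0+\sum_{l=-d}^d\lambda^lg_{-l}(\lambda\xi\cdot x)\,b_l,\qquad b_l=\sum_{j-k=l}P_j(\partial)a_k.$$
By $P_d(\partial)a_0=0$ and (\ref{transport}), $b_l=0$ for $l\geq0$. Hence $Du_\lambda\geq1$ on $\Omega$ for large $\lambda$. On the other hand,
$$\lim_{\lambda\to\infty}\int_\Omega|u_\lambda|^p=\int_0^1h^p\cdot\int_\Omega|a_0|^p,$$
which is as small as we like if $h$ has small support in $[0,1]$.

Now let $P$ belong to $\mathcal H_m$, the space of real homogeneous polynomials of degree $m$, so that $P_j\in\mathcal H_{m-j}$. The pairing $(R,a)\mapsto R(\partial)a$ is an inner product on each $\mathcal H_k$, and the adjoint of $P_\xi(\partial)$ is multiplication by $P_\xi$. Since $P\notin P_\xi\mathcal H_d$, there is $a_0\in\mathcal H_m$ with $P_\xi(\partial)a_0=0$ and $Da_0=1$. Since multiplication is injective, (\ref{transport}) can be solved with $a_k\in\mathcal H_{m-k}$. Then $P_j(\partial)a_k=0$ for $j<k$, so all the $b_l$ vanish and $Du_\lambda\equiv1$ on $\R^n$.
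\end{proof}

\begin{cor}\label{factors}
Suppose $D$ has the $L^p$ lower bound for some $p\in(0,1)$. Let $F$ be an irreducible real factor of $P$, and let $\xi\in\R^n\setminus\{0\}$. Then $F_\xi$ is constant or $F$ is invariant in the direction $\xi$.
\end{cor}

\begin{proof}
We have $P=P_\xi R$ for a real polynomial $R$. Comparing leading coefficients in $P(s\xi+(t\xi+\zeta))$ shows that $P_\xi$ is invariant in the direction $\xi$. Leading coefficients multiply, so $P_\xi=P_\xi R_\xi$ and $R_\xi=1$. If $F$ divides $R$, then $F_\xi$ is constant. Otherwise $F$ divides $P_\xi$, so $F(s\xi+\zeta)$ has degree $0$ in $s$.
\end{proof}

\subsection{Counterexamples from Kakeya sets}
The Airy operator satisfies the conclusion of Corollary \ref{factors}, so it needs a different argument.

\begin{prop}\label{curved}
Let $n=2$. Suppose $\widetilde P(s,z(s))=0$ for large $s>0$, where $z$ is a convergent Puiseux series with bounded imaginary part and leading exponent $\alpha\in(0,1)$. Then for every $\Omega$ and $p\in(0,1)$, the real smooth solutions of $Dw=0$ on $\R^2$ are dense in $L^p(\Omega)$. In particular, there are solutions of $Du\equiv1$ with $\|u\|_{L^p(\Omega)}$ arbitrarily small.
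\end{prop}

The idea is that a little noise decreases the $L^p$ quasi-norm. Let $Z$ be a standard Gaussian variable and $G(s)=\E|1+sZ|^p$. Then $G(s)=1-\frac12p(1-p)s^2+o(s^2)$ as $s\to0$, so there are $c_0,s_0\in(0,1)$, depending only on $p$, with
\begin{equation}\label{gain}
G(s)\leq1-c_0s^2\quad(0\leq s\leq s_0),\qquad G(s)\leq1+s^p\quad(s\geq0).
\end{equation}
Random sums of wave packets supply the noise. Each packet crosses the whole domain, so to localise the noise we make the packets pile up outside the region where it is wanted. This is the geometry of Fefferman's ball multiplier counterexample \cite{Feff}. Iterating a fixed gain in $L^p$, $p<1$, is a strategy used for harmonic gradients by T.~Wolff \cite{TWolff}. The family of lines below is a variant of the constructions of Besicovitch and Sawyer \cite{Sawyer}.

\begin{claim}\label{lines}
Let $L>1$, and let $1/\eps\geq3$ be an integer. There is a piecewise affine $f:[0,1)\to[\eps,3\eps]$ such that, for $Y\neq1$, the image of Lebesgue measure under $T_Y(t)=t+Yf(t)$ has a density $m(\cdot,Y)$, and
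\begin{enumerate}
\item $|\{X:m(X,Y)>0\}|\leq3\eps L$ whenever $1<|Y|\leq L$;
\item $|\{(X,Y):|Y|<1,\ 1/2\leq m(X,Y)\leq2\}|\geq1/50$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $J=3/\eps$, and let $v_0,\dots,v_J$ move in steps of size $\eps$ from $0$ up to $1$ and then down to $-1$. With $\{\cdot\}$ denoting the fractional part, put
$$f_j(t)=2\eps+\sum_{i=1}^j(v_i-v_{i-1})2^{-i}\{2^it\},\qquad f=f_J.$$
Then $|f-f_j|\leq\eps2^{-j}$, and $f_j$ is affine with slope $v_j$ on each dyadic interval of length $2^{-j}$. In particular, $T_Y$ is piecewise affine with slope $1-Y$.

If $1<|Y|\leq L$, choose $j$ with $|v_j+1/Y|\leq\eps$. Each dyadic interval of length $2^{-j}$ is then mapped into an interval of length $3\eps L2^{-j}$. This proves the first assertion.

Let $|Y|\leq\eta=1/48$, and suppose $T_Y(t)=T_Y(t')$ with $t\neq t'$. Let $j$ be the first generation in which $t$ and $t'$ lie in different dyadic intervals; then $1\leq j\leq J$. Comparing $f$ with $f_{j-1}$ gives
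$$\tfrac12|t-t'|\leq|1+Yv_{j-1}|\,|t-t'|\leq4\eta\eps2^{-j}.$$
So $t$ lies within $8\eta\eps2^{-j}$ of an odd multiple of $2^{-j}$. The set of all such $t$ has measure at most $8\eta\eps J=1/2$. The image of its complement has measure at least $(1-\eta)/2$, and $m=1/(1-Y)$ there. As $\eta(1-\eta)>1/50$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curved}]
Use coordinates $(x,y)$. Density of solutions is unaffected by reflecting $y$, or by conjugating $D$ by a real exponential $e^{\kappa y}$. We may therefore assume that $z(s)\sim-bs^\alpha$ with $b>0$, and that $\im z(s)\to0$.

\emph{Step 1: a good variance.} Let $R_0=[-1,2]\times[-1,1]$. For $L>1$ and $\mu\geq0$ on $\R\times[-L,L]$, put
$$I(\mu)=\int_{\R\times[-L,L]}\E\big|\mathbf 1_{R_0}+\sqrt\mu\,Z\big|^p.$$
Note that $|I(\mu)-I(\mu')|\leq\int|\mu-\mu'|^{p/2}$. Let $m$ be as in Claim \ref{lines}. It has integral $1$ on almost every horizontal line, and for $|Y|<1$ it vanishes outside $R_0$. For $0<\sigma\leq s_0/2$, the claim, (\ref{gain}) and H\"older's inequality give
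$$I(\sigma^2m)\leq6-\frac{c_0\sigma^2}{100}+\Pi(\sigma)+2L(3\eps L)^{1-p/2},$$
where $\Pi(\sigma)$ is the integral of $(\sigma\sqrt m)^p$ over $R_0\cap\{\sigma\sqrt m>s_0\}$. By Fubini's theorem,
$$\int_0^\infty\frac{\Pi(\sigma)}{\sigma^2}\,\frac{d\sigma}\sigma=\int_{R_0}m\cdot\int_{s_0}^\infty s^{p-3}\,ds=\frac{2s_0^{p-2}}{2-p}.$$
Hence there is $\sigma_1>0$, depending only on $p$, such that $\Pi(\sigma)\leq c_0\sigma^2/200$ for some $\sigma\in[\sigma_1,s_0/2]$. Taking $\eps$ small in terms of $L$ and $p$, we get $I(\sigma^2m)<6\theta$, where $\theta=1-c_0\sigma_1^2/2400$ depends only on $p$.

Convolve $m$ in $X$ with an approximate identity $h^2$, $h\in C_c^\infty$. The result is $\int_0^1h(X-t-Yf(t))^2\,dt$, which we replace by a Riemann sum. These approximations converge in $L^1$ with bounded supports, hence in $L^{p/2}$. Finally, approximate $h$ in the Schwartz topology by functions with compactly supported Fourier transform. We obtain a finite sum
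\begin{equation}\label{ridge}
\mu(X,Y)=\sum_j|h_j(X-a_jY)|^2,\qquad\widehat{h_j}\in C_c^\infty,\quad a_j>0,\quad I(\mu)<6\theta.
\end{equation}

\emph{Step 2: wave packets.} Fix $\ell>0$. For small $\delta>0$ define $\lambda_j$ by $b\alpha\lambda_j^{\alpha-1}=a_j\delta/\ell$, so that $\lambda_j\delta\approx\lambda_j^\alpha\to\infty$ as $\delta\to0$. The functions
$$W_j(x,y)=\frac1{2\pi}\int\widehat{h_j}(\omega)\exp\big(i(\lambda_j+\omega/\delta)x+iz(\lambda_j+\omega/\delta)y\big)\,d\omega$$
satisfy $DW_j=0$. As $\delta\to0$,
$$\ell\big(z(\lambda_j+\omega/\delta)-\re z(\lambda_j)\big)\longrightarrow-a_j\omega$$
locally uniformly with all derivatives. Indeed, the value at $0$ tends to $0$, the first derivative tends to $-a_j$, and the $k$th derivative is $O(\lambda_j^{\alpha-k\alpha})$. Integration by parts now shows that $|W_j(\delta X,\ell Y)|\to|h_j(X-a_jY)|$, with rapid decay in $X$ that is uniform in $\delta$ and in $|Y|\leq L$.

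Let $w=\sum_j(Z_j\re W_j+Z_j'\im W_j)$, with independent standard Gaussians $Z_j,Z_j'$. This is a real solution, and its value at each point is a centred Gaussian of variance $\sum|W_j|^2$. By (\ref{ridge}), for each sufficiently small $\delta$ some realisation satisfies
\begin{equation}\label{rect}
\int_{|y|\leq\ell L}|\mathbf 1_R+w|^p\leq\theta|R|,\qquad R=[-\delta,2\delta]\times[-\ell,\ell].
\end{equation}

\emph{Step 3: iteration.} Let $S=\R\times[-T,T]$ contain $\Omega$. For real $v\in L^p(S)$, let $\nu(v)$ be the infimum of $\int_S|v+w|^p$ over real smooth solutions $w$. The functional $\nu$ is subadditive and $p$-homogeneous, and $\nu(v)\leq\int_S|v|^p$. Given $\ell\leq T$, take $L=2T/\ell$. By (\ref{rect}) and translation, $\nu(\mathbf 1_R)\leq\theta|R|$ for every $3\delta\times2\ell$ rectangle $R\subseteq S$ with sides parallel to the axes, provided $\delta<\delta_0(\ell)$. Step functions on grids of such rectangles are dense in $L^p(S)$. Hence $\nu(v)\leq\theta\int_S|v|^p$ for all $v$. Replacing $v$ by $v+w$ and taking the infimum gives $\nu(v)\leq\theta\nu(v)$, so $\nu\equiv0$.

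This proves the density. For the last statement, approximate any smooth solution of $Du=1$ on $\R^2$ and subtract.
\end{proof}

\subsection{Completing the proof of Theorem \ref{class}}
Ordinary operators, and in particular first order operators, are elliptic along a line. A second order operator with semidefinite quadratic part takes the second form in Proposition \ref{examples} after a linear change of variables and a change of sign. So that proposition gives (iv)$\Rightarrow$(iii). Theorem \ref{product} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume (i), and let $F$ be an irreducible real factor of $P$. We prove (iv) in each case.

(a) The factor $F$ is homogeneous. If $F(\xi)=0$ for a real $\xi\neq0$, then $F_\xi$ has positive degree, so $F$ is invariant in the direction $\xi$ by Corollary \ref{factors}. Conversely, invariance gives $F(\xi)=F(0)=0$. Thus the real zero set of $F$ is the subspace $W$ of its directions of invariance, and $F(\partial)$ is elliptic along $W^\perp$. This argument used only that $P_\xi$ divides $P$ for all $\xi$, so the last statement of the theorem follows from Proposition \ref{plane}.

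(b) If $F(\partial)$ is not elliptic, the top degree part $F^0$ of $F$ has a real zero $\xi\neq0$. As $F^0$ divides the top degree part of $P$, we have $\nabla F^0(\xi)\neq0$. Hence $F_\xi(\zeta)=\nabla F^0(\xi)\cdot\zeta+c$ has degree $1$, and Corollary \ref{factors} gives $F=F_\xi$.

(c) An indefinite quadratic form has a real zero $\xi$ at which its gradient is non-zero. Then $P_\xi$ has degree $1$, and it divides $P$ by Proposition \ref{plane}.

(d) Suppose $F(\partial)$ is not hypoelliptic. By Section \ref{regular}, in suitable coordinates $\widetilde F$ has a Puiseux root $z(s)$ whose imaginary part is bounded as $s\to+\infty$. The coefficient of $s$ in $z$ is real, and a real linear change of variables removes it. If $z$ were then unbounded, Proposition \ref{curved} would contradict (i). So $z(s)$ tends to some $c\in\mathbb C$. Let $\xi=(1,0)$, and let $d$ be the degree of $F$ in the first variable. Dividing $\widetilde F(s,z(s))=0$ by $s^d$ and letting $s\to\infty$ gives $F_\xi(0,ic)=0$. Thus $F_\xi$ is not constant, and $F(\partial)$ is ordinary by Corollary \ref{factors}.\qed

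\section{Further comments and results}\label{further}
\subsection{The sharp bound for the Laplacian and heat operators}
We now prove Theorem \ref{gauge}. Write $z=x$ and $d_rz=rx$ for the Laplacian, and $z=(x,t)$ and $d_rz=(rx,r^2t)$ for the heat operator. Let $\mathcal B$ be the closed cube of side $2$ centred at $0$, and let $\mathcal B_r(z)=z+d_r\mathcal B$, which has measure $r^N|\mathcal B|$. We use the mean value inequality
\begin{equation}\label{mvi}
v_+(z)\leq C_0r^{-N}\int_{\mathcal B_r(z)}v_+,
\end{equation}
valid when $Dv\geq0$ near $\mathcal B_r(z)$; see \cite[Corollary 2.2 and Proposition 2.7]{Green}.

\begin{proof}[Proof of sufficiency]
Suppose the series converges, $Du\geq1$ and $\int_\Omega\Phi(|u|)\leq1$. Put
$$m_k=|\{2^{k-1}<u\leq2^{k+1}\}|,\qquad r_k=(5C_0m_k)^{1/N}+2^{-k}.$$
If $u(z)>2^k$ and $\mathcal B_{r_k}(z)\subseteq\Omega$, then $u>2^{k+1}$ somewhere in $\mathcal B_{r_k}(z)$. Otherwise (\ref{mvi}), applied to $u-2^{k-1}$, would give $2^{k-1}\leq2^{k+1}/5$. Since $\sum m_k\Phi(2^{k-1})\leq2$, H\"older's inequality gives
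$$\sum_{k\geq k_0}m_k^{1/N}\leq2^{1/N}\Big(\sum_{k\geq k_0}\Phi(2^{k-1})^{-1/(N-1)}\Big)^{(N-1)/N}.$$
So $\sum_{k\geq k_0}r_k\to0$ as $k_0\to\infty$, uniformly in $u$. Fix a ball $U$ with closure in $\Omega$, and then a large $k_0$. A point of $U$ with $u>2^{k_0}$ would generate a sequence in a compact subset of $\Omega$ along which $u\to\infty$. Hence $u\leq2^{k_0}$ on $U$.

Now suppose $Du_i\geq1$ and $\int_\Omega\Phi(|u_i|)\to0$. Then $u_i\to0$ in measure, and the upper bound shows that $e^{u_i}\to1$ in $L^1(U)$. But
$$De^{u_i}=e^{u_i}(Du_i+|\nabla_xu_i|^2)\geq e^{u_i},$$
and the limit in distributions is $0\geq1$, a contradiction.
\end{proof}

For the converse, we cancel the source term by finitely many point sinks, and carry each sink out of $\Omega$ along a chain of shrinking boxes. This is a one-sided version of the pole-pushing proof of Runge's theorem, the theorem behind the counterexamples in \cite[Section 3.1]{Green}.

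\begin{proof}[Proof of necessity]
\emph{One link.} Fix a smooth $g$ with $\mathbf 1_{\mathcal B}\leq g\leq\mathbf 1_{2\mathcal B}$. For the Laplacian let $z_*=4e_1$ and $\Gamma(z)=|z-z_*|^{-n}$. For the heat operator let $z_*=(4e_1,-5)$, and let $\Gamma$ be the heat kernel with pole $z_*$, extended by zero to earlier times. In both cases $\Gamma$ is smooth with $D\Gamma\geq0$ away from $z_*$, and tends to $0$ at infinity. On $2\mathcal B$ we have $\nabla_x\Gamma\neq0$ and $\Gamma\geq2\tau$ for some $\tau>0$.

Let $\Theta$ be smooth and zero on $(-\infty,\tau]$, with $\Theta''>0$ on $(\tau,\infty)$. Then $\Theta(\Gamma)$ has bounded support, and $D\Theta(\Gamma)\geq\Theta''(\Gamma)|\nabla_x\Gamma|^2$ away from $z_*$. Cut off the singularity inside $\mathcal B_{1/2}(z_*)$ and multiply by a large constant. This gives $b\in C_c^\infty$ with
\begin{equation}\label{link}
Db\geq g-M\mathbf 1_{\mathcal B_{1/2}(z_*)},
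\end{equation}
where we may take $M\geq2$ to be a power of $2$.

\emph{The sinks.} Let $\eps>0$, let $E\in L^1_{\rm loc}$ be a fundamental solution of $D$, and let $f\in C_c^\infty$ be non-negative and equal to $1$ on $\Omega$. Put $\gamma_r=r^{-N}g(d_r^{-1}\cdot)/\int g$. Translation is continuous in $L^1$, so a fine Riemann sum for $f$ provides finitely many $y_j\in\supp f$ and $c_j\geq0$ such that
$$v_r=E*\Big(f-\sum_jc_j\gamma_r(\cdot-y_j)\Big)$$
has $L^1(\Omega)$ norm below any prescribed level, for all small $r$. For every $\eta>0$ we have $\Phi(t)\leq\eta+C_\eta t$. We can therefore fix the $y_j,c_j$ so that $\int_\Omega\Phi(|v_r|)\leq\eps$ for all small $r$. Also $|v_r|\leq Cr^{-N}$ on $\Omega$. From now on constants may depend on the $y_j$ and $c_j$.

\emph{The chain.} For small $\kappa>0$ put $r_k=\kappa\Phi(M^k)^{-1/(N-1)}\leq1$. This sequence is non-increasing, $r_{k+1}/r_k\to1$, and $\sum r_k=\infty$ by hypothesis. In particular $M^kr_k^N\to\infty$. Choose $k_0$ such that $r_{k+1}\geq r_k/2$ for $k\geq k_0$ and
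\begin{equation}\label{start}
M^{k_0}r_{k_0}^N\geq1+\max_jc_j.
\end{equation}
Let $z_{k_0}=0$ and $z_{k+1}=z_k+d_{r_k}z_*$, and let $b_k,g_k$ be the compositions of $b,g$ with $z\mapsto d_{r_k}^{-1}(z-z_k)$. By (\ref{link}),
$$Db_k\geq r_k^{-2}g_k-Mr_{k+1}^{-2}g_{k+1}.$$
Put $\Lambda=1+\operatorname{diam}\supp f$, and choose $k_1$ with $\Lambda\leq\sum_{k_0\leq k<k_1}r_k\leq\Lambda+1$. Then $T=\sum_{k_0\leq k<k_1}M^kb_k$ satisfies
$$DT\geq M^{k_0}r_{k_0}^{-2}g_{k_0}-M^{k_1}r_{k_1}^{-2}g_{k_1}.$$
The last term is supported in $x_1\geq4\Lambda-2$, so its translates by the $y_j$ vanish on $\Omega$. By (\ref{start}), the first term is at least $c_j\gamma_{r_{k_0}}$ for each $j$. Hence
$$u=v_{r_{k_0}}+\sum_jT(\cdot-y_j)$$
satisfies $Du\geq1$ on $\Omega$.

Outside the supports of the $b_k(\cdot-y_j)$ we have $u=v_{r_{k_0}}$. At any other point of $\Omega$ we have $|u|\leq CM^k$, where $k$ is the largest index for which one of these supports contains the point. Since $\Phi(CM^k)\leq C'\Phi(M^k)$,
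$$\int_\Omega\Phi(|u|)\leq\eps+C\sum_{k_0\leq k<k_1}r_k^N\Phi(M^k)\leq\eps+C\kappa^{N-1}(\Lambda+1).$$
Here $C$ is independent of $\kappa$, so the right hand side is at most $2\eps$ for small $\kappa$.

Finally, the series diverges for $\Phi(t)=\log(1+t)$, since $N\geq2$. So there are $u_i$ with $Du_i\geq1$ and $\int_\Omega\log(1+|u_i|)\to0$. For each $\eta\in(0,1)$,
$$\int_\Omega\log|u_i|\leq\int_\Omega\log(1+|u_i|)+|\{|u_i|\leq\eta\}|\log\eta\longrightarrow|\Omega|\log\eta,$$
and therefore the geometric means tend to $0$.
\end{proof}

\subsection{Failure for a hypoelliptic operator}
H\"ormander \cite{Hor99} showed that in high dimensions a hypoelliptic operator need not have a locally integrable fundamental solution. The operator in Theorem \ref{hypo} is modelled on his example. What we add is that this singularity lets a very small positive source create noise of unit size.

\begin{proof}[Proof of Theorem \ref{hypo}]
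The symbol is $\widetilde P=A^2-i\tau^3$, where $A=\tau^2-|\xi|^2$. For large $\nu=|(\xi,\tau)|$ we have $|\widetilde P|\approx A^2+\nu^3$. All derivatives of $\widetilde P$ of positive order are $O(|A|\nu+\nu^2)=O(\nu^{-1/2}|\widetilde P|)$, so $D$ is hypoelliptic. Write $E_0=\sum_\nu E_\nu$, using a smooth radial partition of unity in frequency, with $\nu\geq1$ dyadic. In Appendix \ref{kernel} we show that
\begin{equation}\label{Lq}
\|E_\nu\|_q\leq C_q\nu^{\beta(q)},\qquad\beta(q)=\frac{n-14}4+\frac{n+1}2\Big(1-\frac1q\Big),
\end{equation}
for $1\leq q<2(n-1)/(n-2)$. If $n\leq13$, then $\beta(q)<0$ for $q$ near $1$. So $D$ is regular and Theorem \ref{product} applies.

Let $n\geq15$, and fix $q>2$ in the above range. Take a Schwartz function $\rho\geq0$ of integral $1$ with $\widehat\rho$ compactly supported. Put $\rho_\lambda=\lambda^n\rho(\lambda\cdot)$ and $K_\lambda=E_0*\rho_\lambda$, a real Schwartz function. For large $\lambda$,
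\begin{equation}\label{K}
DK_\lambda\geq-C,\qquad\|K_\lambda\|_q\leq C\lambda^{\beta(q)},\qquad\|K_\lambda\|_2\geq c\lambda^{\beta(2)}.
\end{equation}
The first bound holds because $DK_\lambda=\rho_\lambda-\check\chi*\rho_\lambda$, and the second follows from (\ref{Lq}). For the third, $|\widehat{K_\lambda}|\geq c\lambda^{-3}$ where $|\xi|$ is comparable to a small multiple of $\lambda$ and $|\tau-|\xi||\leq\lambda^{1/2}$, a set of measure at least $c\lambda^{n-1/2}$. Moreover, $K_\lambda$ is bounded in $L^2$ outside any neighbourhood of $0$. Hence $K_\lambda^2/\|K_\lambda\|_2^2$ is an approximate identity.

Let $\theta=(1+G(s_0))/2<1$, with $G$ and $s_0$ as in (\ref{gain}). We claim that for each $v\in C^\infty(\R^n)$ and $\eta>0$ there is $w\in C^\infty(\R^n)$ with
\begin{equation}\label{step}
Dw\geq-\eta,\qquad\int_\Omega|v+w|^p\leq\theta\int_\Omega|v|^p.
\end{equation}
We may assume $v\not\equiv0$ on $\Omega$. By approximating $s_0|v|$, choose a non-negative $a\in C_c^\infty$ with $\int_\Omega\E|v+aZ|^p<\theta\int_\Omega|v|^p$. Let $X_1,X_2,\dots$ be independent and uniformly distributed in a cube $U\supseteq\supp a$, and set
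$$w=\frac{\eps|U|}J\sum_{i=1}^Ja(X_i)K_\lambda(\cdot-X_i)-\eps K_\lambda*a,\qquad J=\big\lceil\eps^2|U|\,\|K_\lambda\|_2^2\big\rceil.$$
Both $K_\lambda*a$ and $D(K_\lambda*a)$ are bounded uniformly in $\lambda$. By (\ref{K}) we can therefore fix $\eps>0$ so that $Dw\geq-\eta$ for all large $\lambda$ and all values of the $X_i$.

At each point $z$, the variable $w(z)$ is a sum of $J$ independent centred variables. Its variance is
$$\frac{\eps^2}J\Big(|U|\,(K_\lambda^2*a^2)(z)-(K_\lambda*a)(z)^2\Big),$$
which tends to $a(z)^2$ uniformly as $\lambda\to\infty$. The $q$th absolute moments of the summands add up to at most
$$CJ^{1-q}\|K_\lambda\|_q^q\leq C\lambda^{q\beta(q)-2(q-1)\beta(2)}=C\lambda^{-(q-2)(n-14)/4}\longrightarrow0.$$
By Lyapunov's central limit theorem, $w(z)\to a(z)Z$ in distribution. Since the second moments are uniformly bounded, $\E\int_\Omega|v+w|^p\to\int_\Omega\E|v+aZ|^p$. This proves (\ref{step}).

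Start from $v=t^3/3$, for which $Dv=2$, and apply (\ref{step}) with $\eta=2^{-1},\dots,2^{-k}$ in turn. We obtain $u$ with $Du\geq1$ and $\int_\Omega|u|^p\leq C\theta^k$.
\end{proof}

Let $D$ be this operator with $n\geq15$, and let $\Delta$ be the Laplacian in all $n$ variables. The product $\Delta^nD$ is hypoelliptic, and the reciprocal of its symbol is square integrable at infinity, so it is regular. Thus $\Delta^nD$ has the $L^p$ lower bound although its factor $D$ does not. This is why the general problem cannot be settled one irreducible factor at a time.

\section{Some questions}\label{ques}
Theorem \ref{hypo} rules out one half of the natural extension of Theorem \ref{class}. The other half remains open.

\textbf{Question.} If $D$ has the $L^p$ lower bound for some $p<1$, must each irreducible factor of $D$ be hypoelliptic along a subspace?

For every operator decided in this paper, the answer is the same for all $p\in(0,1)$. We do not know whether this is always so. The case $n=14$ of Theorem \ref{hypo}, which our methods leave open, is a natural place to look for a critical exponent strictly between $0$ and $1$.

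Finally, the examples for Theorem \ref{gauge} make essential use of the inequality $Du\geq1$. It would be interesting to know whether the geometric mean is bounded below among solutions of the equation $\Delta u=1$.

\appendix
\section{Calculation of the kernel bound}\label{kernel}
We prove (\ref{Lq}). Outside a small conic neighbourhood of $|\tau|=|\xi|$ the symbol is elliptic of order $4$. By rescaling, the corresponding part of $E_\nu$ has $L^q$ norm $O(\nu^{n-4-n/q})$.

Near the cone write $r=|\xi|\approx\nu$ and $\tau=\pm(r+\sigma)$, so that
$$\widetilde P=\sigma^2(\sigma+2r)^2\mp i(\sigma+r)^3.$$
Decompose smoothly into a piece with $|\sigma|\lesssim\mu=\nu^{1/2}$ and dyadic pieces with $|\sigma|\approx\mu$, where $\nu^{1/2}<\mu\lesssim\nu$. On each piece $|\widetilde P|\approx\nu^2\mu^2$, and the multiplier $k(r,\sigma)$ satisfies
$$|\partial_r^i\partial_\sigma^jk|\lesssim(\nu\mu)^{-2}\nu^{-i}\mu^{-j}.$$
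The Fourier transform of surface measure on the unit sphere of $\R^{n-1}$ has the form $e^{is}b_+(s)+e^{-is}b_-(s)$ at radius $s$, where $|b_\pm^{(j)}(s)|\lesssim(1+s)^{-(n-2)/2-j}$; see \cite[Chapter VIII]{Stein}. Use polar coordinates in $\xi$ and integrate by parts in $r$ and $\sigma$. For every $M$, the kernel of the piece is bounded by a constant times
$$\nu^{n-3}\mu^{-1}(1+\nu|x|)^{-(n-2)/2}\big(1+\nu\big||t|-|x|\big|\big)^{-2M}(1+\mu|t|)^{-M}.$$
As $\mu\lesssim\nu$, the product of the last two factors is at most a constant times $(1+\nu||t|-|x||)^{-M}(1+\mu|x|)^{-M}$. Integrate first in $t$ and then in $x$, using $q(n-2)/2<n-1$. The $L^q$ norm is at most a constant times
$$\nu^{n-3}\mu^{-1}(\mu/\nu)^{(n-2)/2}\big(\nu^{-1}\mu^{-(n-1)}\big)^{1/q}.$$
At $\mu=\nu$ this equals the bound for the elliptic part. The exponent of $\mu$ is less than $-1$, so the sum of all the pieces is controlled by the value at $\mu=\nu^{1/2}$. That value is $\nu^{(3n-12)/4-(n+1)/(2q)}=\nu^{\beta(q)}$.

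\end{document}
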